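\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\qed}{\ \hfill\mbox{$\Box$}\vspace{\baselineskip}}
\newenvironment{proof}{\noindent {\bf Proof:}}{{\qed}}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\Ls}{\mathcal L}
\newcommand{\mm}{\mathfrak m}

\begin{document}

\title{Shelling and counting the toric $h$-vector\\ of an arbitrary polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayer showed that, in the colex shelling of an ordinary polytope, the
contribution of each facet to the toric $h$-vector counts simplices of a
shelled triangulation by the sizes of their minimal new faces.
We give an interpretation of this kind for every shelling of every convex
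polytope, and of every shellable polytopal complex.
The objects counted are simplices of the barycentric subdivision, selected
by an explicit greedy rule.
It follows that the toric $g$-vector counts the strings in a symmetric
decomposition of the selected simplices.
We also find all homogeneous linear inequalities relating the contribution
of a facet to its $g$-vector.
For multiplicial polytopes no selection is needed: for any shelling, one
counts all simplices in the standard triangulations of the facets.
This holds even though the boundary of a multiplicial polytope may have no
shallow triangulation.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
When a simplicial polytope is shelled, each facet brings a unique minimal new
face, and $h_i$ is the number of these faces having $i$ vertices.
The toric $h$-vector of a general polytope is defined by a recursion with
alternating signs.
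A shelling still splits it into one contribution for each facet, and
Stanley \cite[Section~6]{sta87} asked about these contributions.
As Bayer \cite{bayer-shell} presents the problem, it has two parts: to show
that the contributions are nonnegative, and to say what they count.

Braden \cite{braden} settled the first part, using the combinatorial
intersection cohomology of \cite{BBFK,BL,Karu}.
The second part has been answered for special kinds of facets.
Chan \cite{chan} treated cubical complexes by means of plane trees, and
Hetyei \cite{hetyei} gave further models for that case.
Bayer \cite{bayer-shell} treated Bisztriczky's ordinary polytopes.
She proved that their colex order is a shelling, that it extends to a shelling
of a shallow triangulation, and that the contribution of a facet counts the
simplices in that facet.
Ehrenborg, Hetyei and Readdy \cite{EHR} have interpreted the toric $g$-vectors
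of several families of simple polytopes.
For arbitrary polytopes there are formulas of Bayer and Ehrenborg \cite{BE}
and of Lee \cite{lee}, but these involve subtraction.
Recursive interpretations for all polytopes are known for a different
invariant, the $cd$-index \cite{GW,lee}.

Our main result, Theorem~\ref{main}, answers the second part with no hypothesis
on the facets or on the shelling.
We extend the shelling to the barycentric subdivision and mark some of its
simplices, by a rule that uses only the shelling orders.
The contribution of a facet to $h_i$ is then the number of marked simplices in
that facet whose minimal new face has $i$ vertices.
Some selection is unavoidable.
An octahedral facet contributes a total of three to the $h$-vector, while
every triangulation of it has at least four tetrahedra.

The plan is as follows.
After the definitions, Section~\ref{words} proves two lemmas about words.
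Section~\ref{bary} shells the barycentric subdivision and gives the marking
rule.
In Section~\ref{count} we prove the main theorem, using Karu's hard Lefschetz
theorem, and deduce the sharp linear bounds on a contribution.
Section~\ref{multi} returns to polytopes whose facets are multiplexes.
There Bayer's interpretation is extended from one shelling of the ordinary
polytopes to all shellings of all multiplicial polytopes.

\subsection{Definitions}
Undefined terms are as in \cite{Ziegler}.
Polytopes are convex, and the empty set is a face of dimension $-1$.

\begin{definition}[\cite{sta87}]{\em
Put $g(\emptyset,x)=1$.
For a set $\G$ of faces of a pure $(d-1)$-dimensional polytopal complex, let
$$h(\G,x)=\sum_{i=0}^d h_i(\G)x^{d-i}
=\sum_{G\in\G}g(G,x)(x-1)^{d-1-\dim G}.$$
For a $d$-polytope $P$, the {\em toric $h$-polynomial} is
$h(P,x)=h(\partial P,x)$, and $g(P,x)=\sum_{i\le d/2}g_i(P)x^i$, where
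$g_i=h_i-h_{i-1}$ and $h_{-1}=0$.
}\end{definition}

Stanley \cite{sta87} proved that $h_i(P)=h_{d-i}(P)$, and therefore
\begin{equation}\label{DS}
g(P,x)+(x-1)h(P,x)=x^{d+1}g(P,1/x).
\end{equation}

We start the usual recursive definition of a shelling at the complex
$\{\emptyset\}$, whose single facet $\emptyset$ is its own shelling.

\begin{definition}\label{def-shell}{\em
Let $\C$ be a pure $(d-1)$-dimensional polytopal complex, $d\ge1$.
An ordering $F_1,\ldots,F_v$ of its facets is a {\em shelling} if, for each
$j$, there are a shelling $R_1,\ldots,R_s$ of $\partial F_j$ and an integer
$q\ge 0$ such that the faces of $F_j$ lying in earlier facets are exactly the
faces of $R_1,\ldots,R_q$.
These $q$ ridges are {\em old} in $F_j$, and the others are {\em new}.
A {\em full shelling} is a shelling together with, recursively, a full
shelling of each $\partial F_j$ that lists the old ridges first.
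}\end{definition}

Thus $q=0$ exactly when $j=1$, and every shelling extends to a full shelling.
The boundary of every polytope has a shelling \cite{BM}.

Let $\G_j$ be the set of faces of $F_j$ lying in no earlier facet.
The {\em contribution} of $F_j$ is $c_j(t)=\sum_i h_i(\G_j)t^i$.
The sum of the contributions is $\sum_i h_i(\C)t^i$.
Write $\G'_l$ and $c'_l$ for the corresponding objects in the shelling
$R_1,\ldots,R_s$ of $\partial F_j$.
We obtain $\G_j$ by removing $\G'_1,\ldots,\G'_q$ from the set of all faces of
$F_j$.
So, by (\ref{DS}),
$h(\G_j,x)=x^dg(F_j,1/x)-(x-1)\sum_{l\le q}h(\G'_l,x)$, that is,
\begin{equation}\label{rec}
c_j(t)=g(F_j,t)+(t-1)\sum_{l=1}^q c'_l(t).
\end{equation}

\begin{definition}[\cite{bayer-weakly}]{\em
A triangulation of $\C$ is {\em shallow} if, for all $k\ge0$, each of its
$k$-simplices lies in a face of $\C$ of dimension at most $2k$.
}\end{definition}

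We write $[a,b]$ for the set of integers $i$ with $a\le i\le b$, and we often
name a face by its vertices.

\section{Cutting a word into strings}\label{words}
Let $w=w_1w_2\cdots w_N$ be a word in the letters $0,1,\ldots,e$.
A {\em string from $a$ to $b$} is a set of positions that carry, from left to
right, the letters $a,a+1,\ldots,b$.
It is {\em symmetric} if $a+b=e$.

The {\em greedy strings} $S_1,S_2,\ldots$ partition the positions as follows.
Start at the leftmost occurrence of the smallest unused letter.
From a letter $c$, move right to the nearest unused $c+1$, and continue as long
as this is possible.
The positions visited form a string and are now used.
Repeat until every position is used.
(This resembles the extraction of standard subwords in the definition of
charge by Lascoux and Sch\"utzenberger \cite{LS}, but it never wraps around.)

\begin{lemma}\label{greedy}
Let $n_a$ be the number of occurrences of $a$ in $w$.
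Suppose that, for each $a\le e/2$, we have $n_a=n_{e-a}$ and there are $n_a$
pairwise disjoint strings from $a$ to $e-a$.
Then all greedy strings are symmetric, and for $a\le e/2$ exactly
$n_a-n_{a-1}$ of them start with $a$.
\end{lemma}
\begin{proof}
The hypothesis gives $n_0\le n_1\le\cdots\le n_{\lfloor e/2\rfloor}$.
For $1\le r\le n_{\lfloor e/2\rfloor}$, let $a$ be the least letter with
$n_a\ge r$.
It suffices to show, by induction on $r$, that $S_r$ runs from $a$ to $e-a$,
since these strings then exhaust the word.

If $c<a$, then $n_c<r$, and each of $S_1,\ldots,S_{n_c}$ contains the letters
$c$ and $e-c$.
So only letters in $[a,e-a]$ remain, and $S_r$ starts at the leftmost remaining
$a$.
Suppose that it stops at a letter $b<e-a$.

Call a position {\em free} if it is in none of $S_1,\ldots,S_r$.
Put $z_{b+2}=N+1$ and $z_a=0$.
For $c=b+1,b,\ldots,a+1$ in turn, let $z_c$ be the last free position to the
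left of $z_{c+1}$ that carries $c$, or $0$ if there is none.
Then $z_a\le z_{a+1}\le\cdots\le z_{b+2}$.
Let
$$X=\bigcup_{c=a}^{b+1}\{p:\ w_p=c,\ z_c<p<z_{c+1}\}.$$
Every string $p_a<\cdots<p_{b+1}$ from $a$ to $b+1$ meets $X$: take the largest
$c$ with $p_c>z_c$.
Hence $|X|\ge n_a\ge r$.

Now suppose that one of $S_1,\ldots,S_r$ has its letter $c+1$ to the right of
$z_{c+1}$, where $a\le c\le b$.
Then its letter $c$ is also to the right of $z_{c+1}$, since the greedy rule
would not have skipped a free position carrying $c+1$.
That letter $c$ is therefore outside $X$ and to the right of $z_c$, and the
argument can be repeated downward.
It follows that each of $S_1,\ldots,S_{r-1}$ meets $X$ at most once.
The last letter of $S_r$ is to the right of $z_{b+1}$, because $S_r$ could not
be continued.
So, by the same argument, $S_r$ misses $X$ and starts to the right of
$z_{a+1}$.

Finally, $X$ contains no free position.
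For letters greater than $a$ this follows from the choice of the $z_c$.
For the letter $a$ it holds because every free $a$ is to the right of the start
of $S_r$.
Thus $|X|\le r-1$, a contradiction.
\end{proof}

The hypothesis of Lemma~\ref{greedy} will come from linear algebra, by an
argument that Stanley \cite{sta80} used for the Sperner property.

\begin{lemma}\label{binet}
Let $H=H_0\oplus\cdots\oplus H_e$ be a vector space with a basis
$y_1,\ldots,y_N$, where $y_p\in H_{w_p}$.
Let $\ell$ be a linear operator of degree one that takes each $y_p$ into the
span of $y_{p+1},\ldots,y_N$.
If $\ell^{e-2a}:H_a\to H_{e-a}$ is bijective for all $a\le e/2$, then $w$
satisfies the hypothesis of Lemma~\ref{greedy}.
\end{lemma}
\begin{proof}
Clearly $n_a=n_{e-a}$.
Let $L_c$ be the matrix of $\ell:H_c\to H_{c+1}$, and expand
$\det(L_{e-a-1}\cdots L_a)$ by the Cauchy--Binet formula.
A nonzero term gives sets $I_a,\ldots,I_{e-a}$, where $I_c$ consists of $n_a$
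positions carrying $c$, such that the minor of $L_c$ on $I_c$ and $I_{c+1}$ is
nonzero.
A nonzero term of this minor gives a bijection $I_c\to I_{c+1}$ that moves
every position to the right.
Following these bijections yields the $n_a$ strings.
\end{proof}

\section{Shelling the barycentric subdivision}\label{bary}
Fix a full shelling of a $(d-1)$-dimensional complex $\C$.
The simplices of the barycentric subdivision are the chains of nonempty faces
of $\C$.
The maximal chains are called {\em flags}.
The {\em top} of a chain is its largest face, and the top of the empty chain
is $\emptyset$.
The complex $\{\emptyset\}$ has only the empty flag, for which we put
$U(\emptyset)=\emptyset$.

For $d\ge1$, each flag has the form $T=T'\cup\{F_j\}$, where $T'$ is a flag of
$\partial F_j$.
Order the flags by $j$, and for fixed $j$ by the recursively defined order of
the flags $T'$.
Call $T'$ {\em old} or {\em new} according as its top is an old or a new ridge
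of $F_j$.
Define
\begin{equation}\label{U}
U(T)=\begin{cases}
U(T')\cup\{F_j\}&\text{if $T'$ is old,}\\
U(T')&\text{if $T'$ is new.}
\end{cases}
\end{equation}
The {\em degree} of $T$ is $|U(T)|$.
The next statement is due, in the language of recursive coatom orderings, to
Bj\"orner and Wachs \cite{BW}; the degree is their number of descents.

\begin{proposition}\label{flags}
This order shells the barycentric subdivision of $\C$, and $U(T)$ is the
unique minimal new face of $T$.
\end{proposition}
\begin{proof}
We show by induction on $d$ that $T$ is the first flag containing a chain
$\sigma\subseteq T$ if and only if $U(T)\subseteq\sigma$.
Let $\sigma'=\sigma\setminus\{F_j\}$.
The flag $T$ is the first one exactly when (i) $T'$ is the first flag of
$\partial F_j$ containing $\sigma'$, and (ii) the top of $\sigma$ is in $\G_j$.
By induction, (i) says that $U(T')\subseteq\sigma'$.
When (i) holds, the top of $\sigma'$ is in $\G'_l$, where $R_l$ is the top of
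$T'$.
So if $T'$ is new, (ii) is automatic, and if $T'$ is old, (ii) says that
$F_j\in\sigma$.
\end{proof}

\begin{definition}\label{mark}{\em
The {\em marked} flags of a full shelling are defined recursively.
Their degrees, listed in the order of the flags, form the {\em word} of the
full shelling.
\begin{enumerate}
\item The empty flag of $\{\emptyset\}$ is marked.
\item For each facet $F_j$, cut the word of $\partial F_j$ into greedy strings,
      and regard these as sets of marked flags of $\partial F_j$.
      In each string let $T'$ be the first new flag, or the last flag if all
      are old.
      Mark $T'\cup\{F_j\}$.
\end{enumerate}
}\end{definition}

For instance, induction shows that the word of the boundary of a simplex is a
single string starting with $0$.
So in a simplicial complex exactly one flag is marked in each facet, and its
degree is the number of old ridges.
This is the classical rule for the $h$-vector.

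\section{The $h$-vector from the marked flags}\label{count}
Let $P\subset{\bf R}^d$ be a $d$-polytope with the origin in its interior.
Identify each subcomplex of $\partial P$ with the fan of cones over its faces.
These subcomplexes are the open sets of a topology.
Let $A$ be the ring of polynomial functions on ${\bf R}^d$, with linear
functions in degree one, and let $\mm$ be the ideal that the linear functions
generate.
We need the following facts; see \cite[Section~2]{braden} for an exposition.

\begin{theorem}[\cite{BBFK,BL,Karu}]\label{IH}
There is a sheaf $\Ls$ on $\partial P$, of graded modules over the conewise
polynomial functions, with these properties.
\begin{enumerate}
\item All restriction maps of $\Ls$ are surjective.
\item For a proper face $G$ of dimension $k-1$, the module $\Ls(G)$ is free
      over the polynomial functions on the linear span of $G$, and has Hilbert
      series $g(G,t)/(1-t)^k$.
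\item Let $H=\Ls(\partial P)/\mm\Ls(\partial P)$, and let $\ell$ be the
      conewise linear function equal to $1$ on $\partial P$.
      Then $\ell^{d-2a}:H_a\to H_{d-a}$ is bijective for $a\le d/2$.
\end{enumerate}
\end{theorem}

Suppose that $F_1,\ldots,F_v$ is a shelling of a $(k-1)$-dimensional
subcomplex $B$ of $\partial P$.
Let $K_j$ consist of the sections in $\Ls(B)$ that vanish on
$F_1,\ldots,F_j$, so that
$\Ls(B)=K_0\supseteq K_1\supseteq\cdots\supseteq K_v=0$.
The next lemma is essentially the reason for Braden's nonnegativity theorem.
We include a direct proof.

\begin{lemma}\label{depth}
The $A$-module $K_{j-1}/K_j$ has depth at least $k$ and has Hilbert series
$c_j(t)/(1-t)^k$.
\end{lemma}
\begin{proof}
We use induction on $k$.
For $j=1$ the quotient is $\Ls(F_1)$, and part~2 of Theorem~\ref{IH} applies.
This covers $k=0$.

For $j>1$, let $B'$ be the complex generated by the old ridges
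$R_1,\ldots,R_q$ of $F_j$.
By part~1, $K_{j-1}/K_j$ is the module of sections over
$F_1\cup\cdots\cup F_j$ that vanish on the first $j-1$ facets.
By the gluing axiom, these correspond to the sections over $F_j$ that vanish
on $B'$.
So there is an exact sequence
$$0\to K_{j-1}/K_j\to\Ls(F_j)\to\Ls(B')\to0.$$
Apply the induction hypothesis to the shelling $R_1,\ldots,R_q$ of $B'$.
It shows that $\Ls(B')$ has depth at least $k-1$ and Hilbert series
$\sum_{l\le q}c'_l(t)/(1-t)^{k-1}$.
Since $\Ls(F_j)$ has depth $k$, the kernel has depth at least $k$.
Its Hilbert series is $c_j(t)/(1-t)^k$ by (\ref{rec}).
\end{proof}

We next compare the contributions of different facets.
For simplicial polytopes, the idea of applying the hard Lefschetz theorem to
the segments of a shelling appears in Kalai \cite{kalai}.

\begin{proposition}\label{symm}
Let $F_1,\ldots,F_v$ be a shelling of the boundary of a $d$-polytope $P$.
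Form a word from $v$ consecutive blocks, the $j$th of which contains
$h_i(\G_j)$ copies of each letter $i$, in any order.
Then each greedy string runs from some $a$ to $d-a$, and $g_a(P)$ of the
strings start with $a$.
\end{proposition}
\begin{proof}
Take $B=\partial P$ in Lemma~\ref{depth}.
Each $K_{j-1}/K_j$ is a finitely generated graded $A$-module of depth $d$, and
hence is free.
So the filtration splits over $A$.
Thus, if $\overline K_j$ is the image of $K_j$ in $H$, the quotient
$\overline K_{j-1}/\overline K_j$ has dimension $h_i(\G_j)$ in degree $i$.
Lift homogeneous bases of these quotients to a basis of $H$, ordered so that
its degrees spell the given word.

On the cone over $F_j$, the function $\ell$ agrees with a linear function
$\lambda_j$.
Hence $(\ell-\lambda_j)K_{j-1}\subseteq K_j$.
As $\lambda_j$ acts as zero on $H$, we get
$\ell\,\overline K_{j-1}\subseteq\overline K_j$.
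So $\ell$ takes each basis vector into the span of the later blocks.
Now apply part~3 of Theorem~\ref{IH} and Lemmas~\ref{binet} and~\ref{greedy},
with $e=d$ and $n_a=h_a(P)$.
\end{proof}

\begin{theorem}\label{main}
Let $F_1,\ldots,F_v$ be any shelling of a $(d-1)$-dimensional polytopal complex
$\C$, extended in any way to a full shelling.
\begin{enumerate}
\item For all $i$ and $j$,
$$h_i(\G_j)=|\{T:\mbox{$T$ is a marked flag with top $F_j$ and
$|U(T)|=i$}\}|.$$
In particular, $h_i(\C)$ is the number of marked flags of degree $i$.
\item If $\C$ is the boundary of a $d$-polytope $P$, then each greedy string of
marked flags has degrees $a,a+1,\ldots,d-a$ for some $a$, and $g_a(P)$ is the
number of strings starting in degree $a$.
\end{enumerate}
\end{theorem}
\begin{proof}
For each $d$, part~2 follows from part~1 and Proposition~\ref{symm}.
We prove part~1 by induction, the case $d=0$ being trivial.

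Let $d\ge1$ and fix $j$.
Both parts hold for $\partial F_j$.
For a greedy string $S$ of $\partial F_j$, let $a(S)$ be its first letter and
let $r(S)$ be its number of old flags.
Old flags precede new flags, so the old flags of $S$ have degrees
$a(S),\ldots,a(S)+r(S)-1$.
By part~2, $g(F_j,t)=\sum_S t^{a(S)}$.
By part~1, $\sum_{l\le q}c'_l(t)$ enumerates the old marked flags of
$\partial F_j$ by degree.
So (\ref{rec}) becomes
\begin{equation}\label{tele}
c_j(t)=\sum_S\Bigl(t^{a(S)}+(t-1)\sum_{i=0}^{r(S)-1}t^{a(S)+i}\Bigr)
=\sum_S t^{a(S)+r(S)}.
\end{equation}

It remains to see that the flag $T'\cup\{F_j\}$ marked by $S$ has degree
$a(S)+r(S)$.
If $S$ has a new flag, then $T'$ is the first one.
It has degree $a(S)+r(S)$, and by (\ref{U}) adjoining $F_j$ leaves the degree
unchanged.
Otherwise $T'$ is the last flag of $S$.
It is old and has degree $a(S)+r(S)-1$, and adjoining $F_j$ raises the degree
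by one.
\end{proof}

{\bf Example.}
Let $F_j$ be an octahedron in a shelling of a 4-polytope.
Label its triangles by the vertices of the dual cube, and suppose they are
shelled in the order $000,001,010,\ldots,111$.
Each triangle has one marked flag, and the word is $0\,1\,1\,2\,1\,2\,2\,3$.
The greedy strings occupy the positions $\{1,2,4,8\}$, $\{3,6\}$ and $\{5,7\}$.
For each number $q$ of old triangles, Table~\ref{oct} lists the position chosen
from each string, with the degree of the resulting marked flag in parentheses.

\begin{table}[hbt]
\begin{center}
\begin{tabular}{|c|c|c|c|l|}
\hline
$q$&$\{1,2,4,8\}$&$\{3,6\}$&$\{5,7\}$&\multicolumn{1}{c|}{$c_j(t)$}\\
\hline
0&1 (0)&3 (1)&5 (1)&$1+2t$\\
1&2 (1)&3 (1)&5 (1)&$3t$\\
2&4 (2)&3 (1)&5 (1)&$2t+t^2$\\
3&4 (2)&6 (2)&5 (1)&$t+2t^2$\\
4&8 (3)&6 (2)&5 (1)&$t+t^2+t^3$\\
5&8 (3)&6 (2)&7 (2)&$2t^2+t^3$\\
6&8 (3)&6 (3)&7 (2)&$t^2+2t^3$\\
7&8 (3)&6 (3)&7 (3)&$3t^3$\\
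8&8 (4)&6 (3)&7 (3)&$2t^3+t^4$\\
\hline
\end{tabular}
\end{center}
\caption{Marked flags of an octahedral facet}\label{oct}
\end{table}

Equation~(\ref{tele}) says more than that the contributions are nonnegative.
Since $a(S)\le a(S)+r(S)\le d-a(S)$, it gives, for example,
$$\sum_{m=0}^i\bigl(h_m(\G_j)+h_{d-m}(\G_j)\bigr)\le h_i(F_j)
\qquad(i<d/2).$$
In fact it accounts for every homogeneous linear inequality between a
contribution and the $g$-vector of its facet.

\begin{corollary}\label{cone}
Fix $d\ge1$, and consider the pairs $(g(F_j,t),c_j(t))$ arising from all facets
in all shellings of $d$-polytopes.
The closed convex cone that they span is generated by the pairs $(t^a,t^m)$
with $0\le a<d/2$ and $a\le m\le d-a$.
\end{corollary}
\begin{proof}
By (\ref{tele}), each pair is a sum of the stated generators, one for each
string.

For the converse, let $R_1,\ldots,R_s$ be a shelling of the boundary of a
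polytope $F$, and let $0\le q\le s$.
List the pyramids over $R_1,\ldots,R_q$, then $F$, and then the pyramids over
$R_{q+1},\ldots,R_s$.
This shells the boundary of the pyramid over $F$, by induction on $\dim F$.
Indeed, the old ridges of the pyramid over $R_l$ are the pyramids over the old
ridges of $R_l$, together with $R_l$ itself if $l>q$.
Thus any initial segment of a shelling of $\partial F$ can occur as the set of
old ridges of $F$.

Now let $F$ be the $(d-1-2a)$-fold pyramid over a cyclic $2a$-polytope with $n$
vertices (over a point if $a=0$).
Taking a pyramid preserves the $g$-polynomial, so for $i\le a$ the number
$g_i(F)$ is a polynomial of degree $i$ in $n$.
Hence $g(F,t)/g_a(F)\to t^a$ as $n\to\infty$.
By the previous paragraph with $q=0$, there is a shelling of $\partial F$ that
begins with the facets omitting an apex.
Let $r$ of these be old, where $0\le r\le d-1-2a$.
The new faces are then the $r$-fold pyramids over all faces of a
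$(d-1-r)$-polytope having the same $g$-polynomial as $F$.
By (\ref{DS}), the contribution is $t^rg(F,t)$.
If instead all ridges are old, the contribution is $t^dg(F,1/t)$.
Dividing by $g_a(F)$ and taking limits gives every generator.
\end{proof}

\section{Triangulating the multiplicial polytope}\label{multi}
Let $n\ge e\ge2$.
Bisztriczky's {\em multiplex} $M=M^{e,n}$ \cite{Bisz} is an $e$-polytope with
vertices $0,1,\ldots,n$ and facets $R_0=[0,e-1]$, $R_n=[n-e+1,n]$, and
$$R_j=\bigl([j-e+1,j+e-1]\cap[0,n]\bigr)\setminus\{j\}\qquad(0<j<n).$$
In this section the subscripts on the $R_j$ do not indicate a shelling order.
A polytope is {\em multiplicial} if its facets are multiplexes.
It is {\em order-multiplicial} if they are multiplexes in the orders induced by
a single ordering of its vertices.
Ordinary polytopes are order-multiplicial by definition.

The simplices $T_i=[i,i+e]$, $0\le i\le n-e$, form a shallow triangulation of
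$M$, obtained by placing the vertices in order \cite[Section~2]{bayer-shell}.
We call it the {\em standard} triangulation.
Put $W_i=[i,i+e-1]$.
The facets of $T_i$ are its left {\em wall} $W_i$, its right wall $W_{i+1}$,
and its {\em sides} $T_i\setminus\{j\}\subseteq R_j$, for $i<j<i+e$.
The boundary of $M$ is triangulated by the sides and the two end walls
$W_0=R_0$ and $W_{n-e+1}=R_n$.

Fix an initial segment of a shelling of $\partial M$, and call its members old.
Put $\epsilon_j=1$ if $R_j$ is old, and $\epsilon_j=0$ otherwise.
The {\em type} of $T_i$ is $(\epsilon_i,\epsilon_{i+e})$.

\begin{lemma}\label{walls}
Each wall can be directed left or right so that an end wall points into $M$ if
and only if it is old, and so that the two walls of each $T_i$ obey the
following table.
\begin{center}
\begin{tabular}{|c|l|}
\hline
type of $T_i$&\multicolumn{1}{c|}{walls of $T_i$}\\
\hline
$(1,0)$&both point right\\
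$(0,1)$&both point left\\
$(0,0)$&at least one points out of $T_i$\\
$(1,1)$&at least one points into $T_i$\\
\hline
\end{tabular}
\end{center}
\end{lemma}
\begin{proof}
Direct the index $i$ to the right if $T_i$ has type $(1,0)$, and to the left if
$T_i$ has type $(0,1)$.
Give the extra indices $-1$ and $n-e+1$ the directions prescribed for $W_0$ and
$W_{n-e+1}$.
Let $i<k$ be consecutive directed indices.
We must direct $W_{i+1},\ldots,W_k$, the first like $i$ and the last like $k$.
If $i$ and $k$ have the same direction, we use it for all these walls.

\noindent{\em Case 1.}
Suppose $i$ points right and $k$ points left.
It suffices to find a simplex $T_m$ of type $(1,1)$ with $i<m<k$, and to direct
the walls toward it.
Assume there is none.
If $i=-1$, then $\epsilon_0=1$, so $T_0$ has type $(1,1)$ or $(1,0)$, and both
are impossible.
So $i\ge0$, and similarly $k\le n-e$.
Then $\epsilon_i=\epsilon_{k+e}=1$, while $\epsilon_j=0$ for all
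$j\in[i+1,k]\cup[i+e,k+e-1]$.

Let $\sigma=[k+1,i+e-1]$, which may be empty.
It lies in $R_i$ and in $R_{k+e}$, but in no $R_j$ with $j\in\sigma$.
So the old facets containing $\sigma$ fall into two nonempty classes, those
with index at most $i$ and those with index at least $k+e$.
Facets from different classes share only vertices of $\sigma$.
As $|\sigma|\le e-2$, they share no ridge of $M$.
But in a shelling, each facet containing $\sigma$, after the first, shares a
ridge with an earlier facet containing $\sigma$.
This is a contradiction.

\noindent{\em Case 2.}
Suppose $i$ points left and $k$ points right.
The reverse of a shelling of $\partial M$ is a shelling
\cite[Lemma~8.10]{Ziegler}, so Case~1 applies with each $\epsilon_j$ replaced
by $1-\epsilon_j$.
It gives a simplex $T_m$ of type $(0,0)$ with $i<m<k$.
Direct the walls away from it.
\end{proof}

Order the simplices so that each interior wall points from an earlier simplex
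to a later one.
This is possible because the dual graph is a path.
Call a facet of $T_i$ {\em incoming} if it is a wall pointing into $T_i$ or a
side lying in an old facet of $M$.
Let $U_i$ be the set of vertices of $T_i$ opposite its incoming facets.

\begin{theorem}\label{multi-main}
Let $F_1,\ldots,F_v$ be any shelling of a multiplicial $d$-polytope $P$,
$d\ge3$.
Apply the construction above to each $M=F_j$ and its old ridges.
\begin{enumerate}
\item A face $\sigma$ of $T_i$ lies in no earlier facet of $P$ and in no
      earlier simplex of $F_j$ if and only if $U_i\subseteq\sigma$.
\item $c_j(t)=\sum_i t^{|U_i|}$, where the sum is over all simplices $T_i$ of
      $F_j$.
\item If $P$ is order-multiplicial, then the standard triangulations form a
      shallow triangulation of $\partial P$, and the given shelling extends to
      a shelling of it with minimal new faces $U_i$.
\end{enumerate}
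\end{theorem}
\begin{proof}
(1) If $U_i\not\subseteq\sigma$, then $\sigma$ lies in an incoming facet of
$T_i$, and hence in an old ridge or an earlier simplex.
Suppose instead that $\sigma$ lies in no incoming facet of $T_i$.
The simplices containing $\sigma$ have consecutive indices.
We claim that, whenever $k\ge i$ and $\sigma\subseteq T_k$,
\begin{enumerate}
\item[(a)] $\epsilon_m=0$ for all $m\notin\sigma$ with $k<m<k+e$;
\item[(b)] if $\sigma\subseteq W_{k+1}$, then $W_{k+1}$ points right.
\end{enumerate}
This is true for $k=i$.
Assume it up to $k$, and let $\sigma\subseteq T_{k+1}$.
Then $\sigma\subseteq W_{k+1}$, so $k\notin\sigma$ and $W_{k+1}$ points right.

For (a), the only index not already covered is $m=k+e$.
If $k+e\notin\sigma$, then $\sigma\subseteq W_k$.
When $k=i$, both walls of $T_k$ point out of it, so its type is $(0,0)$.
When $k>i$, statement (a) for $k-1$ gives $\epsilon_k=0$, and since $W_{k+1}$
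points right the type is again $(0,0)$.
In both cases $\epsilon_{k+e}=0$.

For (b), suppose $\sigma\subseteq W_{k+2}$.
Then $k+1\notin\sigma$, so (a) for $k$ gives $\epsilon_{k+1}=0$.
Since $W_{k+1}$ points right, $T_{k+1}$ has type $(0,0)$ and $W_{k+2}$ points
right.
This proves the claim.

Reversing the vertex order gives the corresponding claim for $k\le i$.
Thus every other simplex containing $\sigma$ comes after $T_i$, and no side or
end wall containing $\sigma$ lies in an old ridge.
So $\sigma$ lies in no old ridge.

(2) Since the standard triangulation is shallow, each face $G$ of $F_j$
satisfies $g(G,x)=\sum_\sigma(x-1)^{\dim G-\dim\sigma}$, summed over the
simplices $\sigma$ for which $G$ is the smallest face containing $\sigma$
\cite[Corollary~7]{bayer-weakly}.
By (1), the simplices that occur for $G\in\G_j$ are partitioned by the
intervals $[U_i,T_i]$.
Hence
$$h(\G_j,x)=\sum_i\ \sum_{U_i\subseteq\sigma\subseteq T_i}(x-1)^{d-|\sigma|}
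=\sum_i x^{d-|U_i|}.$$

(3) A placing triangulation induces the placing triangulation on each face.
So the standard triangulations agree on common faces, and their union is
shallow.
Listing the simplices facet by facet gives a shelling, by (1).
\end{proof}

{\bf Example.}
In the colex shelling of the ordinary polytope $P^{5,6,8}$ in
\cite{bayer-shell}, the facet $0123678$ is a copy of $M^{4,6}$ with
$(\epsilon_0,\ldots,\epsilon_6)=(1,1,1,0,1,1,0)$.
Its three simplices have types $(1,1)$, $(1,1)$ and $(1,0)$, so all walls point
right.
In the vertex labels of the polytope, the sets $U_i$ are $126$, $267$ and
$678$.
These are the minimal new faces found by Bayer.

\vspace{\baselineskip}

Parts 1 and 2 do not require the triangulations of different facets to fit
together.
Without a common vertex order there may be no way to make them fit.

\begin{proposition}\label{noshallow}
For each $d\ge5$ there is a multiplicial $d$-polytope whose boundary has no
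shallow triangulation.
\end{proposition}
\begin{proof}
The facets of $M^{3,5}$ are $012$, $023$, $0134$, $1245$, $235$ and $345$.
A shallow triangulation has no new vertex and does not contain the interior
edge $05$.
It cannot use both diagonals $04$ and $15$.
If it did, the edges $05$, $13$ and $24$ would all be absent, and there would
be no tetrahedron.

{\bf Forcing a diagonal.}
Let $u_1,\ldots,u_6$ be a basis of ${\bf R}^6$, and put $u_7=-u_1$.
For $1\le i\le6$, let $a_i=2u_i+u_{i+1}$ and $b_i=u_i+2u_{i+1}$.
From now on read subscripts modulo~6.
The functional with values $(1,3,3,3,3,3)$ on the basis is positive on these
twelve vectors, so they generate the cone over a 5-polytope $P_0$.

The six vectors with subscripts $i-1$, $i$, $i+1$ span a 3-face $N_i$.
To support it, take a functional that vanishes on $u_{i-1},\ldots,u_{i+2}$.
On $(u_{i+3},u_{i+4})$ give it the values $(3,1)$ if this pair is $(u_6,u_1)$,
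the values $(-1,3)$ if it is $(u_1,u_2)$, and $(3,3)$ otherwise.
It is then positive on the other six vectors.

For each $i$ there is a relation
$$2a_i-b_i=\pm(2b_{i-1}-a_{i-1}),$$
with the minus sign only for $i=1$.
Its four vectors span a quadrilateral $Q_i$.
The diagonals of $Q_i$ are $a_{i-1}a_i$ and $b_{i-1}b_i$ when $i\ne1$, and
those of $Q_1$ are $a_6b_1$ and $b_6a_1$.
The relations for $i$ and $i+1$ give a Gale diagram of $N_i$ in which $a_i$ is
$(2,-1)$, $b_i$ is $(-1,2)$, and the other four vectors lie on the four
half-axes.
Label the directions
$$(-1,0),\quad(2,-1),\quad(0,1),\quad(1,0),\quad(-1,2),\quad(0,-1)$$
by $0,1,\ldots,5$.
The positive circuits are $345$, $145$, $25$, $03$, $014$ and $012$, and their
complements are the facets listed above.
So $N_i$ is a copy of $M^{3,5}$, with $a_i=1$, $b_i=4$, $Q_i=0134$ and
$Q_{i+1}=1245$.

Consider a shallow triangulation of the complex $D$ generated by the $N_i$.
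If it cuts $Q_i$ through $b_i$, then it cannot cut $Q_{i+1}$ through $a_i$, so
it cuts $Q_{i+1}$ through $b_i$.
The diagonal $a_6b_1$ would therefore force $b_1b_2,\ldots,b_5b_6$, and then
$b_6a_1$, which crosses it.
So $Q_1$ must be cut along $b_6a_1$.

{\bf Making the polytope multiplicial.}
In order of decreasing dimension, stellarly subdivide the proper faces of $P_0$
that have dimension at least two and are not in $D$.
Each subdivision is realized by adding a vertex just beyond the face.
The boundary of the resulting polytope $P_1$ contains $D$.
Each proper face of $P_1$ is a simplex, a quadrilateral, a copy of $M^{3,5}$,
or an iterated pyramid over one of these.
The iterated pyramids over the last two are the multiplexes $M^{e,e+1}$ and
$M^{e,e+2}$, as their facet lists show.
Subdividing one more facet if necessary, we may assume that some facet $F$ of
$P_1$ is a two-fold pyramid over $Q_1$.

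{\bf Gluing.}
The facet $F$ has a projective automorphism that exchanges the diagonals of
$Q_1$.
Use it to form the connected sum of two copies of $P_1$ along $F$
\cite[Section~3.2]{RG}.
This is a 5-polytope whose proper faces are those of the two copies, except for
$F$.
It is multiplicial, and its two copies of $D$ force different diagonals of the
same quadrilateral.
For $d>5$, take iterated bipyramids.
\end{proof}

\section{Afterword}
Bayer's colex shelling also divides the faces of an ordinary polytope into
Boolean intervals.
That property cannot hold for all polytopes, since it requires the first facet
to be a simplex.
What Theorem~\ref{main} extends to all polytopes is the counting
interpretation, with Boolean intervals $[U(T),T]$ in the barycentric
subdivision.

The theorem falls short of the simplicial picture in two ways.
First, the marking rule is not local: whether a flag is marked depends on the
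whole word of its facet.
Second, although the rule is elementary, our proof that it computes the toric
$h$-vector rests on Karu's theorem.
It does not give a new proof that $g_i\ge0$.
The rule makes sense for any shellable regular cell decomposition of a sphere,
and we do not know whether the strings are symmetric whenever the face poset is
a lattice.

Nor have we settled whether the toric $g$-vector of every polytope is an
M-sequence (see \cite[Section~1]{braden}).
By Theorem~\ref{main}, this asks whether the strings can be labeled by an order
ideal of monomials, with the strings that start at $a$ receiving the monomials
of degree $a$.
Proposition~\ref{noshallow} shows that passing to a shallow triangulation will
not answer this question even for multiplicial polytopes.

\begin{thebibliography}{99}

\bibitem{BBFK}
G.~Barthel, J.-P. Brasselet, K.-H. Fieseler, and L.~Kaup,
Combinatorial intersection cohomology for fans,
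{\em Tohoku Math. J. (2)} {\bf 54} (2002), 1--41.

\bibitem{bayer-weakly}
M.~M. Bayer, Equidecomposable and weakly neighborly polytopes,
{\em Israel J. Math.} {\bf 81} (1993), 301--320.

\bibitem{bayer-shell}
M.~M. Bayer, Shelling and triangulating the (extra)ordinary polytope,
arXiv:math/0404430.
Published as Shelling and the $h$-vector of the (extra)ordinary polytope, in
{\em Combinatorial and Computational Geometry}, MSRI Publ. {\bf 52}, 2005.

\bibitem{BE}
M.~M. Bayer and R.~Ehrenborg, The toric $h$-vectors of partially ordered sets,
{\em Trans. Amer. Math. Soc.} {\bf 352} (2000), 4515--4531.

\bibitem{Bisz}
T.~Bisztriczky, On a class of generalized simplices,
{\em Mathematika} {\bf 43} (1996), 274--285.

\bibitem{BW}
A.~Bj\"orner and M.~Wachs, On lexicographically shellable posets,
{\em Trans. Amer. Math. Soc.} {\bf 277} (1983), 323--341.

\bibitem{braden}
T.~Braden, Remarks on the combinatorial intersection cohomology of fans,
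{\em Pure Appl. Math. Q.} {\bf 2} (2006), 1149--1186.

\bibitem{BL}
P.~Bressler and V.~A. Lunts, Intersection cohomology on nonrational polytopes,
{\em Compositio Math.} {\bf 135} (2003), 245--278.

\bibitem{BM}
H.~Bruggesser and P.~Mani, Shellable decompositions of cells and spheres,
{\em Math. Scand.} {\bf 29} (1971), 197--205.

\bibitem{chan}
C.~Chan, Plane trees and $H$-vectors of shellable cubical complexes,
{\em SIAM J. Discrete Math.} {\bf 4} (1991), 568--574.

\bibitem{EHR}
R.~Ehrenborg, G.~Hetyei, and M.~Readdy, The toric $g$-vector of nestohedra,
arXiv:2511.04815.

\bibitem{GW}
D.~Guyer and A.~Waugh, Interpretations of the $cd$-index, arXiv:2610.25491.

\bibitem{hetyei}
G.~Hetyei, A second look at the toric $h$-polynomial of a cubical complex,
arXiv:1002.3601.

\bibitem{kalai}
G.~Kalai, The diameter of graphs of convex polytopes and $f$-vector theory, in
{\em Applied Geometry and Discrete Mathematics}, DIMACS Ser. {\bf 4},
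Amer. Math. Soc., 1991, 387--411.

\bibitem{Karu}
K.~Karu, Hard Lefschetz theorem for nonrational polytopes,
{\em Invent. Math.} {\bf 157} (2004), 419--447.

\bibitem{LS}
A.~Lascoux and M.-P. Sch\"utzenberger, Sur une conjecture de H.~O. Foulkes,
{\em C. R. Acad. Sci. Paris S\'er. A} {\bf 286} (1978), 323--324.

\bibitem{lee}
C.~W. Lee, Sweeping the $cd$-index and the toric $h$-vector,
{\em Electron. J. Combin.} {\bf 18} (2011), Paper 66.

\bibitem{RG}
J.~Richter-Gebert, {\em Realization Spaces of Polytopes},
Lecture Notes in Math. {\bf 1643}, Springer-Verlag, 1996.

\bibitem{sta80}
R.~P. Stanley, Weyl groups, the hard Lefschetz theorem, and the Sperner
property, {\em SIAM J. Algebraic Discrete Methods} {\bf 1} (1980), 168--184.

\bibitem{sta87}
R.~P. Stanley, Generalized $H$-vectors, intersection cohomology of toric
varieties, and related results, in {\em Commutative Algebra and Combinatorics},
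Adv. Stud. Pure Math. {\bf 11}, North-Holland, 1987, 187--213.

\bibitem{Ziegler}
G.~M. Ziegler, {\em Lectures on Polytopes}, Springer-Verlag, 1995.

\end{thebibliography}
\end{document}
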